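\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On the abelian Singer groups of biplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an abelian group containing a $(v,k,2)$-difference set, that is, an abelian group acting regularly on the points of a biplane. We prove that all Sylow subgroups of $G$ of odd order are cyclic. This settles, in the negative, the existence problem for $(v,k,2)$-difference sets in every abelian group whose odd part is not cyclic. In particular, $G$ is cyclic whenever $k-2$ is not a square.

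It follows that a non-trivial biplane with a point-primitive automorphism group of affine type has $16$ points or a prime number of points. The case left open in the classification of flag-transitive biplanes is thereby reduced to power residues modulo a prime.
\end{abstract}

\section{Introduction}

All abelian groups in this paper are finite and written additively. If $A$ and $B$ are subsets of such a group $G$, then $A-B$ denotes the \emph{multiset} of the $|A||B|$ differences $a-b$ with $a\in A$, $b\in B$. For an integer $m$ coprime to $|G|$ we put $mA=\{ma \colon a\in A\}$. If $\chi$ is a complex character of $G$ and $X$ is a multiset in $G$, then $\chi(X)$ is the sum of the values of $\chi$ on $X$, counted with multiplicity. So $\chi(A-B)=\chi(A)\overline{\chi(B)}$, and by Fourier inversion $X$ is determined by the numbers $\chi(X)$.

\begin{definition}
Let $D$ be a $k$-subset of an abelian group $G$ of order $v$. A \emph{representation} of $g\in G$ is a pair $(a,b)\in D\times D$ with $a-b=g$. If each $g\neq 0$ has exactly $\lambda$ representations, then $D$ is a \emph{$(v,k,\lambda)$-difference set}, and $n=k-\lambda$ is its \emph{order}.
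\end{definition}

For such a set we have
\begin{equation}
\label{basic}
k^2=n+\lambda v, \qquad |\chi(D)|^2=n \quad \text{for every character } \chi\neq 1.
\end{equation}
The translates of $D$ are the blocks of a symmetric design, the \emph{development} of $D$. The group $G$ acts regularly on its points, and is called a \emph{Singer group} of the design. Conversely, every symmetric design with an abelian Singer group arises in this way. We refer to \cite{BJL,Lander} for these facts.

A \emph{biplane} is a symmetric design with $\lambda=2$. In this case
\begin{equation}
\label{param}
2v=n^2+3n+4, \qquad 8v=(2k-1)^2+7.
\end{equation}
To exclude trivial designs, we assume $k\geq 4$ whenever $\lambda=2$. The known abelian $(v,k,2)$-difference sets lie in the cyclic groups of orders $7$, $11$ and $37$, and in the non-cyclic abelian groups of order $16$. Whether there are others is an old problem. Hughes \cite{Hughes} reported computations with Dickey which exclude further examples of order less than $5000$. Arasu \cite{Arasu} gave a short argument for $n=25$, and by extending it Gordon obtained the following.

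\begin{theorem}[{\cite[Section 4]{Gordon}}]
If an abelian $(v,k,2)$-difference set with $k\leq 10^{10}$ exists, then $k\in\{4,5,6,9\}$, or $k$ is one of six undecided values, the smallest of which is $47433$.
\end{theorem}

The same problem is the last obstacle in the classification of flag-transitive biplanes. Recall that a primitive permutation group is of \emph{affine type} if it has a regular elementary abelian normal subgroup. A series of papers by O'Reilly-Regueiro led to the next result.

\begin{theorem}[\cite{OR1,OR2}]
\label{ORR}
Let $\Gamma$ be a flag-transitive automorphism group of a biplane with $v$ points. Then either $v\in\{7,11,16\}$, or $v$ is an odd prime power and $\Gamma$ is a point-primitive group of affine type contained in $\mathrm{A\Gamma L}(1,v)$.
\end{theorem}

Our main result is the following restriction on the group, which holds for all values of $k$.

\begin{theorem}
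\label{main}
If an abelian group $G$ contains a $(v,k,2)$-difference set, then the Sylow $p$-subgroup of $G$ is cyclic for every odd prime $p$.
\end{theorem}

The proof occupies Sections \ref{sec:sum}--\ref{sec:sylow}, and Section \ref{sec:appl} contains the applications to primitive and flag-transitive biplanes. We do not solve the existence problem in cyclic groups, and we do not determine the Sylow $2$-subgroup when $4\mid v$. We close the introduction with an outline of the argument.

\subsection{}
\label{minimal}

The simplest case is $G=\F_p^2$ with $p$ odd. Translate $D$ so that its elements have sum zero. Proposition \ref{alt} then says that, for each $g\neq 0$, the determinants $\det(a,b)$ of the two representations $(a,b)$ of $g$ add up to zero.

These two representations are opposite sides of a parallelogram with vertices in $D$. Since $\lambda=2$, the other two sides are \emph{all} the representations of another element, and so the same parallelogram satisfies a second equation. The two equations force it either to lie on a line through the origin, or to have its centre at the origin (Lemma \ref{para}). As $D$ spans $\F_p^2$, this gives $D=-D$. For $0\neq d\in D$, the involution $(a,b)\mapsto(-b,-a)$ now acts on the two representations of $2d$ and fixes only $(d,-d)$, which is impossible.

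\subsection{}

In an arbitrary group the same reasoning locates the centres only modulo $pG$, and different parallelograms may have different centres. So it does not yield $D=-D$. What survives is that, for suitable characters $\chi$, the values $\psi(D)$ with $\psi$ agreeing with $\chi$ on $pG$ are collinear in the complex plane. For $\psi\neq 1$ they also lie on a circle, and hence there are at most two of them (Lemma \ref{two}). This makes them invariant under a certain Galois group. A counting argument then places at least $p-1$ elements of $D$ in a coset of a subgroup of order $p$, and these produce too many equal differences.

\subsection{}

By \eqref{param}, for each odd prime $p\equiv 1,2,4 \pmod 7$ there are two residue classes of $k$ modulo $p^2$ for which $p^2\mid v$. So Theorem \ref{main} excludes groups for a set of values of $k$ of positive lower density. The earlier non-existence tests \cite{Arasu,Gordon,Lander} depend on the multiplicative orders of prime divisors of $n$ modulo divisors of $v$, and are checked for each parameter set separately. For instance, transitive $(121,16,2)$ biplanes are excluded in this way in \cite{ADP}. No such arithmetic hypothesis is needed here.

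The use of character sums and their Galois conjugates follows the classical method of Turyn \cite{Turyn}. The argument with real character values in Proposition \ref{uniform} is of the kind used for the multiplier $-1$, see \cite{Lander}. The symmetry used in the proof of Proposition \ref{alt} is the one behind the standard polarity of an abelian difference set, which goes back to Hall \cite{Hall}.

\section{An alternating sum attached to a difference set}
\label{sec:sum}

In this section $\lambda$ is arbitrary. Let $D$ be a $(v,k,\lambda)$-difference set in the abelian group $G$, and let $p$ be a prime which divides $v$ but not $n$. By \eqref{basic}, $p$ does not divide $k$. Let $V=G/pG$, regarded as a vector space over $\F_p$, and let $\pi\colon G\to V$ be the natural map.

\begin{definition}
The difference set $D$ is \emph{centred} if $\sum_{a\in D}\pi(a)=0$.
\end{definition}

Replacing $D$ by $D+g$ adds $k\pi(g)$ to this sum. Since $p\nmid k$, some translate of $D$ is centred.

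\begin{proposition}
\label{alt}
If $D$ is centred, then for each $g\in G$ the element
\[
f(g):=\sum_{\substack{a,b\in D\\ a-b=g}}\pi(a)\wedge\pi(b)
\]
of the exterior square $\bigwedge^2V$ is zero.
\end{proposition}
\begin{proof}
Fix $z\in G$ and let $T=\{(a,b,c)\in D^3 \colon a-b+c=z\}$. Substituting $b=a+c-z$ we obtain
\begin{equation}
\label{radon}
\sum_{c\in D}f(z-c)=\sum_{T}\pi(a)\wedge\pi(b)=\sum_{T}\pi(a)\wedge\pi(c)-\sum_{T}\pi(a)\wedge\pi(z).
\end{equation}
The set $T$ is invariant under $(a,b,c)\mapsto(c,b,a)$. In the first sum on the right, the terms with $a\neq c$ therefore cancel in pairs, and those with $a=c$ are zero. Consider the second sum. Each $a\in D\setminus\{z\}$ is the first entry of exactly $\lambda$ triples of $T$, because $(c,b)$ has to be a representation of $z-a$. For $a=z$ we have $\pi(a)\wedge\pi(z)=0$. Thus the second sum equals $\lambda\sum_{a\in D}\pi(a)\wedge\pi(z)$, which is zero since $D$ is centred.

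So \eqref{radon} vanishes for every $z$. In other words $Nf=0$, where $N$ is the $v\times v$ matrix whose $(z,g)$ entry is $1$ if $z-g\in D$, and $0$ otherwise. We have $NN^{\mathsf T}=nI+\lambda J$, with $J$ the all-one matrix, and hence
\[
(\det N)^2=(n+\lambda v)n^{v-1}=k^2n^{v-1}.
\]
Therefore $N$ is invertible over $\F_p$, and $f=0$.
\end{proof}

\section{Parallelograms}
\label{sec:para}

From now on $\lambda=2$ and $p$ is an odd prime dividing $v$. If $p$ divided $n$, then by \eqref{basic} it would divide $k$, and so also $k-n=2$. Hence $p\nmid n$ and Section \ref{sec:sum} applies. We assume that $D$ is centred, and for $x\in V$ we put
\[
D_x=\{a\in D \colon \pi(a)=x\}.
\]

\begin{lemma}
\label{para}
If $x,y\in V$ are linearly independent, then
\[
D_x-D_y=D_{-y}-D_{-x}.
\]
\end{lemma}
\begin{proof}
Let $(a,b)\in D_x\times D_y$. The element $g=a-b$ is not zero, so it has exactly one further representation $(a',b')$. Put
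\[
h=a-a'=b-b', \qquad s=a+b'=a'+b.
\]
Then $h\neq 0$, and as $a\neq b$, the two representations of $h$ are $(a,a')$ and $(b,b')$. Proposition \ref{alt}, applied to $g$ and to $h$, gives
\begin{align*}
0&=\pi(a)\wedge\pi(b)+\pi(a')\wedge\pi(b')=\pi(g)\wedge\pi(a)+\pi(g)\wedge\pi(b')=\pi(g)\wedge\pi(s),\\
0&=\pi(a)\wedge\pi(a')+\pi(b)\wedge\pi(b')=\pi(h)\wedge\pi(a)+\pi(h)\wedge\pi(b')=\pi(h)\wedge\pi(s).
\end{align*}
Suppose $\pi(s)\neq 0$. Then $\pi(g)$ and $\pi(h)$ are multiples of $\pi(s)$. Since $2a=s+g+h$ and $p$ is odd, so are $x=\pi(a)$ and $y=x-\pi(g)$. This contradicts their independence.

Hence $\pi(s)=0$, which means $(a',b')\in D_{-y}\times D_{-x}$. The same argument applies to the independent vectors $-y$, $-x$. So passing to the other representation of the same element is a bijection between $D_x\times D_y$ and $D_{-y}\times D_{-x}$, and it preserves differences.
\end{proof}

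We identify the character group $\widehat V$ of $V$ with the group of those characters of $G$ which are trivial on $pG$. These are exactly the characters of order dividing $p$.

\begin{definition}
A character $\chi$ of $G$ is \emph{wide} if there are linearly independent $x_1,x_2\in V$ such that $\chi(D_{x_1})\neq 0$ and $\chi(D_{x_2})\neq 0$. For any character $\chi$ let
\[
Z(\chi)=\{\psi(D) \colon \psi\in\chi\widehat V,\ \psi\neq 1\}.
\]
\end{definition}

\begin{lemma}
\label{two}
Let $\chi$ be a wide character. Then the following hold.
\begin{enumerate}[(i)]
\item There is a non-zero $\rho\in\C$ such that $\overline{\chi(D_{-x})}=\rho\,\chi(D_x)$ for all $x\in V\setminus\{0\}$.
\item $|Z(\chi)|\leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d_x=\chi(D_x)$ and $w_x=(d_x,\overline{d_{-x}})\in\C^2$. If $x$ and $y$ are independent, then Lemma \ref{para}, applied to $x$ and $-y$, yields
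\[
d_x\overline{d_{-y}}=d_y\overline{d_{-x}}.
\]
So $w_x$ and $w_y$ are linearly dependent over $\C$. Take independent $x_1,x_2$ with $d_{x_1}d_{x_2}\neq 0$. The non-zero vectors $w_{x_1}$ and $w_{x_2}$ span the same subspace of $\C^2$. Every $x\neq 0$ is independent of at least one of $x_1$, $x_2$, so $w_x$ belongs to this subspace. Thus $\overline{d_{-x}}=\rho d_x$ for all $x\neq 0$, where $\rho=\overline{d_{-x_1}}/d_{x_1}$. The choice $x=-x_1$ shows that $\rho\neq 0$, and (i) is proved.

Let $\xi\in\widehat V$ and $z=(\chi\xi)(D)=d_0+\sum_{x\neq 0}\xi(x)d_x$. By (i),
\begin{equation}
\label{line}
\overline z-\overline{d_0}=\sum_{x\neq 0}\xi(x)\overline{d_{-x}}=\rho(z-d_0).
\end{equation}
If $\chi\xi\neq 1$, then $z\overline z=n$, and multiplying \eqref{line} by $z$ gives
\[
\rho z^2+(\overline{d_0}-\rho d_0)z-n=0.
\]
This quadratic equation does not depend on $\xi$, which proves (ii).
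\end{proof}

\section{Sylow subgroups of odd order}
\label{sec:sylow}

We keep the notation of Section \ref{sec:para}. The Sylow $p$-subgroup of $G$ is cyclic if and only if $\dim V=1$. We first draw some consequences of the opposite assumption.

\begin{proposition}
\label{uniform}
If $\dim V\geq 2$, then $|Z(1)|=1$, and there is an integer $c\geq 1$ such that $|D_x|=c$ for all $x\in V\setminus\{0\}$.
\end{proposition}
\begin{proof}
Every element of $G$ is a difference of elements of $D$. So $\pi(D)$ spans $V$, and the trivial character is wide. By Lemma \ref{two}(i) we have $|D_{-x}|=\rho|D_x|$ for $x\neq 0$, and summing over these $x$ gives $\rho=1$. Now \eqref{line} shows that $\xi(D)$ is real for all $\xi\in\widehat V$. Hence $Z(1)\subseteq\{\sqrt n,-\sqrt n\}$.

Let $\zeta$ be a primitive $p$-th root of unity. In the ring $\Z[\zeta]$, each $\xi(D)$ is congruent to $k$ modulo $1-\zeta$. If both signs occurred, then $1-\zeta$ would divide $2k$, and so $p\mid 2k$, which is false. Thus $\xi(D)$ has the same value $r$ for all $\xi\in\widehat V\setminus\{1\}$. For $x\neq 0$, Fourier inversion on $V$ gives
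\[
|D_x|=\frac{1}{|V|}\sum_{\xi\in\widehat V}\xi(D)\overline{\xi(x)}=\frac{k-r}{|V|}.
\]
This number is positive because $\pi(D)\neq\{0\}$.
\end{proof}

\begin{definition}
Let $e$ be the exponent of $G$. We denote by $M$ the group of units $m$ of $\Z/e\Z$ such that $m\equiv 1 \pmod{e/p}$.
\end{definition}

Note that $|M|=p$ if $p^2\mid e$, and $|M|=p-1$ otherwise.

\begin{lemma}
\label{galois}
Suppose $\dim V\geq 2$ and let $m\in M$. If $x,y\in V$ are linearly independent, then
\begin{equation}
\label{multi}
mD_x-D_y=D_{mx}-D_y.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma_m$ be the automorphism of the $e$-th cyclotomic field which raises each $e$-th root of unity to the $m$-th power. For a character $\psi$ and a subset $A$ of $G$ we have
\[
\sigma_m(\psi(A))=\psi^m(A)=\psi(mA).
\]
It is enough to prove that every character $\chi$ satisfies
\begin{equation}
\label{charform}
\bigl(\chi(mD_x)-\chi(D_{mx})\bigr)\overline{\chi(D_y)}=0.
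\end{equation}

First let $\chi$ be a character which is not wide, and assume $\chi(D_y)\neq 0$. Both $x$ and $mx$ are independent of $y$, so $\chi(D_x)=\chi(D_{mx})=0$. Then also $\chi(mD_x)=\sigma_m(\chi(D_x))=0$, and \eqref{charform} holds.

Now let $\chi$ be wide. For any character $\psi$ the order of $\psi^{m-1}$ divides $p$, so $\psi^m\in\psi\widehat V$. Also, $\psi^m=1$ only if $\psi=1$. Hence $M$ acts on the set $Z(\chi)$ through the automorphisms $\sigma_m$. We claim that this action is trivial. By Lemma \ref{two}(ii), $Z(\chi)$ has at most two elements, and we distinguish three cases.
\begin{enumerate}
\item If $\chi\in\widehat V$, then $|Z(\chi)|=1$ by Proposition \ref{uniform}.
\item If $p^2\mid e$, then $M$ has odd order, and so it cannot interchange two elements.
\item Suppose $\chi\notin\widehat V$ and $p^2\nmid e$. The $p$-part of $\chi$ belongs to $\widehat V$. So $\chi\widehat V$ contains a character $\psi$ of order dividing $e/p$, and $\psi\neq 1$. As $\psi^m=\psi$ for all $m\in M$, the element $\psi(D)$ of $Z(\chi)$ is fixed by $M$. The other element, if there is one, is then fixed too.
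\end{enumerate}
This proves the claim. Therefore $(\chi\xi)(mD)=(\chi\xi)(D)$ for all $\xi\in\widehat V$, the case $\chi\xi=1$ being obvious. The set $mD_u$ is mapped by $\pi$ to $mu$, so this equality can be written as
\[
\sum_{u\in V}\xi(mu)\bigl(\chi(mD_u)-\chi(D_{mu})\bigr)=0 \qquad \text{for all } \xi\in\widehat V.
\]
Since $u\mapsto mu$ is a permutation of $V$, Fourier inversion gives $\chi(mD_u)=\chi(D_{mu})$ for every $u\in V$. In particular \eqref{charform} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the Sylow $p$-subgroup of $G$ is not cyclic for some odd prime $p$, so that $\dim V\geq 2$. We may assume that $D$ is centred. As $D$ generates $G$, there is an element $a\in D$ such that $t:=(e/p)a\neq 0$. Then $t$ has order $p$. Moreover $x:=\pi(a)\neq 0$, because $e/p$ annihilates $pG$.

We show that $ma\in D$ for every $m\in M$. Assume that $ma\notin D$ for some $m\in M$, and let
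\[
B=\{b\in D \colon \pi(b)\notin\la x\ra\}, \qquad E=\{ma-a' \colon a'\in D_{mx}\}.
\]
By Proposition \ref{uniform}, $|B|=(|V|-p)c$ and $|E|=c$. By our assumption $0\notin E$, so the elements of $E$ have $2c$ representations altogether.

Take $b\in B$ and put $y=\pi(b)$. The element $ma-b$ occurs on the left side of \eqref{multi}, and hence on the right side. So $ma-b=a'-b'$ for some $a'\in D_{mx}$ and $b'\in D_y$, that is,
\[
b-b'=ma-a'\in E.
\]
Thus every $b\in B$ is the first entry of one of the $2c$ representations above. This gives $(|V|-p)c\leq 2c$, which is impossible since $c\geq 1$ and $|V|-p\geq p^2-p\geq 6$.

For $m=1+je/p$ we have $ma=a+jt$. Hence $D$ contains at least $|M|\geq p-1$ of the $p$ elements of the coset $a+\la t\ra$. It follows that $t$ has at least $p-2$ representations, and so $p=3$. But $(2k-1)^2+7$ is never divisible by $3$, so $3\nmid v$ by \eqref{param}. This contradiction completes the proof.
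\end{proof}

\begin{corollary}
\label{cyclic}
Let $G$ be an abelian group containing a $(v,k,2)$-difference set. If $4\nmid v$, then $G$ is cyclic. In particular, $G$ is cyclic unless $k-2=u^2$ or $k-2=4u^2$ for an odd integer $u$.
\end{corollary}
\begin{proof}
The first statement follows at once from Theorem \ref{main}. Suppose $4\mid v$. A character $\chi$ of order two takes an integer value on $D$, so $n=\chi(D)^2$ is a square. If $8\mid n$, then \eqref{param} gives $v\equiv 2\pmod 4$. Hence $n$ is a square which is not divisible by $8$.
\end{proof}

\begin{remark}
The difference sets with parameters $(16,6,2)$ show that Theorem \ref{main} is false for $p=2$. We do not know whether they are the only abelian $(v,k,2)$-difference sets in non-cyclic groups. Proposition \ref{alt} applies to $p=2$ when $n$ is odd, but the proof of Lemma \ref{para} requires a division by $2$.
\end{remark}

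\begin{remark}
Theorem \ref{main} does not extend to arbitrary $\lambda$, even if $\gcd(v,n)=1$. The non-zero squares of $\F_{27}$ form a $(27,13,6)$-difference set in an elementary abelian group.
\end{remark}

\section{Primitive and flag-transitive biplanes}
\label{sec:appl}

\begin{theorem}
\label{affine}
If a biplane with $v$ points has a point-primitive automorphism group of affine type, then $v$ is a prime or $v=16$.
\end{theorem}
\begin{proof}
The biplane is the development of a $(v,k,2)$-difference set in an elementary abelian group of order $v=p^d$. If $p$ is odd, then $d=1$ by Theorem \ref{main}.

If $p=2$, then $(2k-1)^2+7=2^{d+3}$ by \eqref{param}. By Nagell's theorem \cite{Nagell}, the only positive integers $X$ for which $X^2+7$ is a power of $2$ are $1$, $3$, $5$, $11$ and $181$. As $k\geq 4$, we get $k=6$ or $k=91$. A character of order two shows that $k-2$ is a square, so $k=6$ and $v=16$.
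\end{proof}

The next result is the counterpart for biplanes of Kantor's reduction \cite{Kantor} of non-Desarguesian flag-transitive projective planes to Frobenius groups of prime degree. Unlike the preceding results, it depends on the classification of finite simple groups, through Theorem \ref{ORR}.

\begin{corollary}
If a biplane with $v\notin\{7,11,16\}$ points and blocks of size $k$ has a flag-transitive automorphism group $\Gamma$, then $v$ is a prime, $\Gamma$ is a Frobenius group of order $vk$, and the biplane is isomorphic to the development in $(\F_v,+)$ of the subgroup of order $k$ of $\F_v^*$.
\end{corollary}
\begin{proof}
By Theorems \ref{ORR} and \ref{affine}, $v$ is a prime, and we may identify the points with $\F_v$ so that
\[
\Gamma=\{z\mapsto hz+w \colon h\in H,\ w\in\F_v\}
\]
for a subgroup $H$ of $\F_v^*$. There are $vk$ flags, so $H\neq 1$. Multiplication by a generator of $H$ fixes exactly one point. An automorphism of a symmetric design fixes as many blocks as points \cite{Lander}, and hence $H$ fixes a block $B$. The stabilizer of $B$ in $\Gamma$ has index $v$, so it equals $H$. By flag-transitivity $B$ is an orbit of $H$, and since $k>1$ it is a coset $wH$ with $w\neq 0$. Thus $|H|=k$, and $z\mapsto w^{-1}z$ maps the biplane onto the development of $H$.
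\end{proof}

\begin{remark}
The fourth powers modulo $37$ give a biplane of this kind. Whether there is a larger one remains open.
\end{remark}

\end{document}
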